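\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Fp}{{\mathbb F_p}}
\newcommand{\Z}{\mathbb Z}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{Partitions of a finite field into pairs without topology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Finite fields, prescribed differences, permanents}
\subjclass[2020]{05B40, 11B75, 15A15}

\begin{abstract}
We give a short elementary proof of the theorem of Karasev and Petrov that the nonzero vectors of $\mathbb F_p^k$, with $p$ odd, split into pairs so that the difference in each pair belongs to a basis prescribed for that pair. The generalized Borsuk--Ulam theorem of the original proof is replaced by a congruence for one permanent. We also prove Bacher's conjecture on partitions of $\Z/(n)$ when $n$ is an odd prime power.
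\end{abstract}

\maketitle

\section{Introduction}

This paper is about splitting the nonzero elements of a finite field into pairs with given differences. Throughout, $p$ is an odd prime, $\Fp$ is the field with $p$ elements, and $[n]=\{1,\ldots,n\}$. For prime fields the problem was posed by Bacher and solved by Preissmann and Mischler~\cite{pm2009}.

\begin{thm}
\label{p-part}
Write $p=2m+1$. For any nonzero $d_1,\ldots,d_m\in\Fp$ the set $\Fp\setminus\{0\}$ has a partition into pairs of the form $\{x_i,\,x_i+d_i\}$, $i\in[m]$.
\end{thm}

The field with $p^k$ elements is, additively, the vector space $\mathbb F_p^k$. For $k>1$ the literal analogue of Theorem~\ref{p-part} is false: if all the differences coincide, then each pair stays in a coset of one line, and a coset has odd size. Karasev and Petrov~\cite[Theorem~3]{kp2012} found the following extension, whose case $k=1$ is Theorem~\ref{p-part}.

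\begin{thm}
\label{pk-part}
Write $p^k=2m+1$, and for each $i\in[m]$ let $(v_{i1},\ldots,v_{ik})$ be a basis of $V=\mathbb F_p^k$. Then for some map $g:[m]\to[k]$ the set $V\setminus\{0\}$ has a partition into pairs of the form $\{x_i,\,x_i+v_{ig(i)}\}$, $i\in[m]$.
\end{thm}

Theorem~\ref{p-part} has several algebraic proofs~\cite{pm2009,ks2010,kp2012}. The only earlier proof of Theorem~\ref{pk-part} that we know is the topological one in~\cite{kp2012}. It rests on a Borsuk--Ulam theorem for fixed point free, but not necessarily free, actions of $\mathbb F_p^k$ (see~\cite{vol2000}), which in turn is proved with equivariant cohomology.

Our purpose is to prove Theorem~\ref{pk-part} directly. We use only the orthogonality of characters, the factorization of $p$ in $\Z[e^{2\pi\sqrt{-1}/p}]$, and Legendre's formula
$$
\nu(N!)=\sum_{e\ge1}\left\lfloor \frac N{p^e}\right\rfloor<\frac{N}{p-1}\qquad(N\ge1),
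$$
where $\nu$ denotes the exponent of $p$ in a nonzero rational number.

The same approach works for certain cyclic groups. Bacher conjectured (see~\cite{ks2010}, and also \cite[Conjecture~1]{kp2012}) that Theorem~\ref{p-part} holds in $\Z/(n)$ for every odd $n$, provided the differences are invertible. The counterpart for even $n$ is proved in~\cite{ks2016}. We obtain the following case, which for $k>1$ we have not seen in the literature.

\begin{thm}
\label{cyc-part}
Write $n=p^k=2m+1$. For any invertible $d_1,\ldots,d_m\in\Z/(n)$ the set $\Z/(n)\setminus\{0\}$ has a partition into pairs of the form $\{x_i,\,x_i+d_i\}$, $i\in[m]$.
\end{thm}

Section~\ref{per-sec} shows that a partition exists whenever a certain permanent is nonzero. Section~\ref{pk-part-sec} completes the proof of Theorem~\ref{pk-part}, and hence of Theorem~\ref{p-part}. Section~\ref{cyc-sec} proves Theorem~\ref{cyc-part} and is not needed for the other two.

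Several ingredients come from earlier work. Dasgupta, K\'arolyi, Serra, and Szegedy~\cite{dkss2001} showed that permanents of roots of unity are nonzero by comparing them with a factorial. Feng, Sun, and Xiang~\cite{fsx2011} obtained such permanents from exterior algebra and characters, and our Lemma~\ref{per-lem} follows their method. For cyclic groups the permanent in that lemma already appears, up to nonzero factors, in~\cite[Section~6]{kp2012}, where it is shown to be nonzero for groups of prime order. Exact valuations of signed counts were used by Zabokritskiy~\cite{zab2026} to prove the Balister--Gy\H{o}ri--Schelp conjecture on pairings of $\mathbb F_2^k$, and, together with characters, by Essayag and Zabokritskiy~\cite{ez2026} for batch codes in odd characteristic.

The obstacle to an algebraic proof of Theorem~\ref{pk-part} is that the relevant factorial, $m!$, is divisible by $p$ when $k>1$. Our contribution is the way around it: we combine the vectors of each basis so that all rows of the matrix agree modulo the \emph{square} of the prime above $p$. This is enough for the term containing $m!$ to survive.

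\section{From partitions to permanents}
\label{per-sec}

The permanent of an $m\times m$ matrix is $\per(a_{ij})=\sum_{\sigma\in S_m}a_{1\sigma(1)}\cdots a_{m\sigma(m)}$. Let $G$ be an Abelian group of odd order $n=2m+1$. No nontrivial complex character of $G$ equals its inverse, so these characters can be listed as $\chi_1^{\pm1},\ldots,\chi_m^{\pm1}$.

\begin{lem}
\label{per-lem}
If $d_1,\ldots,d_m\in G$ and $\per\bigl(\chi_j(d_i)-\chi_j(-d_i)\bigr)\ne0$, then $G\setminus\{0\}$ has a partition into pairs $\{x_i,\,x_i+d_i\}$, $i\in[m]$.
\end{lem}

\begin{proof}
Take a complex vector space with a basis $e_\chi$ indexed by the nontrivial characters, and put $w(x)=\sum_{\chi\ne1}\chi(x)e_\chi$ and $f_j=e_{\chi_j}\wedge e_{\chi_j^{-1}}$. By the orthogonality of characters,
$$
\sum_{x\in G}w(x+d)\wedge w(x)=n\sum_{\chi\ne1}\chi(d)\,e_\chi\wedge e_{\chi^{-1}}
=n\sum_{j=1}^m\bigl(\chi_j(d)-\chi_j(-d)\bigr)f_j.
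$$
Multiply these identities for $d=d_1,\ldots,d_m$. The $f_j$ commute and have square zero, so
$$
\sum_{x_1,\ldots,x_m\in G}\ \bigwedge_{i=1}^m \bigl(w(x_i+d_i)\wedge w(x_i)\bigr)
=n^m\per\bigl(\chi_j(d_i)-\chi_j(-d_i)\bigr)\,f_1\wedge\dots\wedge f_m\ne0.
$$
In a nonzero summand on the left the $2m$ points $x_i$, $x_i+d_i$ are distinct. They miss one element of $G$, and a translation moves this element to $0$.
\end{proof}

\section{The proof of Theorem~\ref{pk-part}}
\label{pk-part-sec}

Let $\zeta$ be a primitive $p$-th root of unity and $\theta=1-\zeta$. Recall that $\Z[\zeta]/(\theta)=\Fp$ and that $p=\prod_{a=1}^{p-1}(1-\zeta^a)$ is a unit times $\theta^{p-1}$. Thus $\theta$ is a prime element of the polynomial ring $R=\Z[\zeta][t_1,\ldots,t_k]$, and $\theta^2$ divides $p$. In particular, a residue modulo $p$ has a well defined class modulo $\theta^2$. For $a\in\Fp$, represented by a positive integer, put
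\begin{equation}
\label{sine}
\langle a\rangle=\frac{\zeta^a-\zeta^{-a}}{\zeta-\zeta^{-1}}=\zeta^{a-1}+\zeta^{a-3}+\dots+\zeta^{1-a}\equiv a\pmod{\theta^2}.
\end{equation}
The congruence holds because $\zeta^b\equiv1-b\theta\pmod{\theta^2}$ for every integer $b$, and the $a$ exponents add up to zero.

List the nonzero vectors of $V$ as $\pm u_1,\ldots,\pm u_m$. The nontrivial characters of $V$ are $x\mapsto\zeta^{\pm u_j\cdot x}$, so by Lemma~\ref{per-lem} we need a map $g:[m]\to[k]$ for which
$$
P_g=\per\bigl(\langle u_j\cdot v_{ig(i)}\rangle\bigr)
$$
is nonzero. We will show that a linear combination of the $P_g$ is nonzero.

Expand the vector of variables $t=(t_1,\ldots,t_k)$ in the $i$-th basis, $t=\sum_s c_{is}v_{is}$, and put $\ell_j=u_j\cdot t$. The $c_{is}$ and $\ell_j$ are linear forms in $t$ over $\Fp$; lift them to forms with integer coefficients. Since $u_j\ne0$, no $\ell_j$ is divisible by $\theta$. By~(\ref{sine}),
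$$
a_{ij}:=\sum_{s=1}^k c_{is}\langle u_j\cdot v_{is}\rangle\equiv\sum_{s=1}^k c_{is}\,(u_j\cdot v_{is})\equiv\ell_j\pmod{\theta^2}.
$$
The permanent is linear in each row, so $\per(a_{ij})=\sum_g c_{1g(1)}\cdots c_{mg(m)}P_g$. It remains to prove that $\per(a_{ij})\ne0$.

Write $a_{ij}=\ell_j+\theta^2b_{ij}$ and expand the permanent. Fix the $r$ positions, in distinct rows and columns, at which $\theta^2b_{ij}$ is taken. They extend to a permutation in $(m-r)!$ ways, and each extension contributes the same factor, the product of the $\ell_j$ over the unused columns. Hence
\begin{equation}
\label{expansion}
\per(a_{ij})=m!\,\ell_1\cdots\ell_m+\sum_{r=1}^m(m-r)!\,\theta^{2r}Q_r,\qquad Q_r\in R.
\end{equation}
Now $2^r\,m!/(m-r)!=(p^k-1)(p^k-3)\cdots(p^k-2r+1)$, and $\nu(p^k-a)=\nu(a)$ for $0<a<p^k$. Therefore, for $1\le r\le m$,
$$
\nu(m!)-\nu\bigl((m-r)!\bigr)=\nu\bigl(1\cdot3\cdots(2r-1)\bigr)\le\nu\bigl((2r)!\bigr)<\frac{2r}{p-1}.
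$$
The prime $\theta$ divides the first term of~(\ref{expansion}) exactly $(p-1)\nu(m!)$ times. It divides the term with index $r$ at least $(p-1)\nu((m-r)!)+2r$ times, which is strictly more. So $\per(a_{ij})\ne0$, and Theorem~\ref{pk-part} follows. \qed

\begin{rem}
For Theorem~\ref{p-part} alone, neither the variables nor the estimate are needed. It follows from Lemma~\ref{per-lem} and the congruence
$$
\per\bigl(\langle jd_i\rangle\bigr)\equiv\per(jd_i)=(m!)^2d_1\cdots d_m\not\equiv0\pmod\theta.
$$
This is the argument of~\cite[Section~6]{kp2012}, with Lemma~\ref{per-lem} in place of the Combinatorial Nullstellensatz and the computation of a Vandermonde coefficient.
\end{rem}

\section{Partitions of $\Z/(p^k)$}
\label{cyc-sec}

Here we prove Theorem~\ref{cyc-part}. We expand the permanent over cycles and compare valuations; an expansion of the same kind is applied to a Pfaffian, with $p=2$, in~\cite{zab2026}.

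Let $\xi$ be a primitive $n$-th root of unity, and let $\Z_{(p)}$ be the ring of rational numbers with denominator prime to $p$. Represent the $d_i$ by positive integers and put
$$
h_i(z)=\frac{z^{d_i}-z^{-d_i}}{d_i\,(z-z^{-1})}\in\Z_{(p)}[z,z^{-1}],
$$
so that $h_i(1)=1$ and $h_i(z^{-1})=h_i(z)$. With $\chi_j(x)=\xi^{jx}$, the matrix in Lemma~\ref{per-lem} is obtained from $\bigl(h_i(\xi^j)\bigr)_{i,j\in[m]}$ by multiplying rows and columns by nonzero numbers. So it is enough to show that $P=\per\bigl(h_i(\xi^j)\bigr)$ is nonzero.

For a nonempty $B\subseteq[m]$ put $s_B=\sum_{j=1}^m\prod_{i\in B}h_i(\xi^j)$. Then $1+2s_B$ is the sum of the values of $\prod_{i\in B}h_i$ at all $n$-th roots of unity, so it lies in $n\Z_{(p)}$. As $1+2m=n$, we get
\begin{equation}
\label{power-sum}
s_B=m+nc_B,\qquad c_B\in\Z_{(p)}.
\end{equation}
We use the classical identity
\begin{equation}
\label{cycles}
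P=\sum_{\sigma\in S_m}\sign\sigma\prod_{B\text{ an orbit of }\sigma}s_B.
\end{equation}
To check it, expand the right side. A map $f:[m]\to[m]$ contributes $\prod_i h_i(\xi^{f(i)})$ with the coefficient $\sum_{\sigma:\,f\circ\sigma=f}\sign\sigma$. This is $1$ if $f$ is injective. Otherwise it is $0$, since the sum is over a group containing a transposition. The same argument counts the injections $[r]\to[m]$:
\begin{equation}
\label{falling}
\sum_{\sigma\in S_r}\sign\sigma\prod_{B\text{ an orbit of }\sigma}m=\frac{m!}{(m-r)!}\qquad(0\le r\le m).
\end{equation}

Substitute~(\ref{power-sum}) in~(\ref{cycles}) and expand. Fix the orbits $B_1,\ldots,B_l$ at which $nc_B$ is taken, and let $b_i=|B_i|$ and $b=b_1+\dots+b_l$. There are $(b_i-1)!$ cyclic permutations of $B_i$, each of sign $(-1)^{b_i-1}$. By~(\ref{falling}) the permutations of the other $m-b$ points contribute $m!/b!$. Thus
$$
\frac P{m!}=\sum_{\{B_1,\ldots,B_l\}}(-1)^{b-l}\,\frac{n^l\,(b_1-1)!\cdots(b_l-1)!}{b!}\,c_{B_1}\cdots c_{B_l},
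$$
where the sum is over all unordered families of disjoint nonempty subsets of $[m]$. The empty family gives $1$. For $l\ge1$ we have $0<b<p^k$, and Legendre's formula gives
$$
\nu\left(\frac{n^l\,(b_1-1)!\cdots(b_l-1)!}{b!}\right)
=\sum_{e=1}^k\left(\sum_{i=1}^l\left\lceil\frac{b_i}{p^e}\right\rceil-\left\lfloor\frac b{p^e}\right\rfloor\right),
$$
because $1+\lfloor(b_i-1)/p^e\rfloor=\lceil b_i/p^e\rceil$. Every summand on the right is nonnegative, and the one with $e=k$ equals $l$. Hence $P/m!\in1+p\Z_{(p)}$, so $P\ne0$, and Theorem~\ref{cyc-part} follows. \qed

\begin{rem}
The last step uses that $m$ is smaller than the largest power of $p$ dividing $n$. This fails when the odd number $n$ has two distinct prime divisors, and we do not prove Bacher's conjecture for such $n$.
\end{rem}

\end{document}
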